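# The converse of the approximation theorem for the homological subdifferential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vichery proved that the covectors in the homological subdifferential of a continuous function survive every uniform approximation. We prove the converse for integer coefficients, once auxiliary variables are allowed. The integral homological subdifferential is exactly the limit of the Lagrangians defined by a uniformly convergent sequence of generating functions. It is also the largest subdifferential that is stable under uniform limits and suspension. Without suspension it is not the largest: we construct a subdifferential with the same axioms, calculus and stability that is strictly larger in every dimension $n\ge5$.

## 1. Introduction

### Known results

Let $f$ be a continuous function on a manifold $M$, and let $k$ be $\mathbb Z$ or a field. Vichery [V1] defined the homological subdifferential
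$$\partial_kf=\{(x,p)\in T^*M:\ (x,f(x);-p,1)\in SS(k_{\operatorname{epi}f})\}.$$
He proved that it satisfies the axioms of a subdifferential. For Lipschitz functions he proved sum, Leibniz and chain rules, and he placed $\partial_k f$ between the approximate subdifferential $\partial_Gf$ and Clarke's subdifferential $\partial_Cf$. His approximation theorem [V1, §4.1] states that
$$f_j\to f\text{ uniformly}\quad\Longrightarrow\quad \partial_kf\subset\limsup\partial_kf_j. \tag{1}$$
Here $\limsup A_j$ (resp. $\liminf A_j$) is the set of points each of whose neighbourhoods meets infinitely many (resp. all but finitely many) $A_j$. We write $\lim A_j$ when the two agree.

Jourani [J] had proved (1) for $\partial_G$. Vichery remarks that $\partial_k$ seems to be the biggest known subdifferential satisfying (1). In [V2, §3] he seeks one that is "as big as possible" and knows only these two. Asano, Guillermou, Humilière, Ike and Viterbo [AGHIV] later proved that, for closed $M$ and a field $k$, the set $\partial_kf$ is the $\gamma$-support of the graph of $df$.

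In the opposite direction, Czarnecki and Rifford [CR] approximated any locally Lipschitz function on $\mathbb R^n$ by smooth functions whose gradient graphs converge to $\partial_Cf$. This set is larger than $\partial_kf$ in general, and it does not satisfy (1). To my knowledge, neither a converse of (1) nor a maximality theorem was known.

### New results

Write $\partial f=\partial_{\mathbb Z}f$ and $(f\oplus g)(x,y)=f(x)+g(y)$.

Let $X$ and $Y$ be nonempty closed manifolds, and let $Q$ be a nondegenerate quadratic form on $\mathbb R^N$. A *generating function of type $(Y,Q)$* is a smooth function $S(x,\theta,w)$ on $X\times Y\times\mathbb R^N$ such that $d(S-Q)$ is bounded. It defines the compact set
$$L(S)=\{(x,d_xS):\ d_\theta S=0,\ d_wS=0\}\subset T^*X.$$
For generic $S$ this is a closed immersed exact Lagrangian.

**Theorem A (exact approximation).** *Let $f$ be continuous on a closed $n$-manifold $X$.*

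1. *If the $S_j$ have type $(Y,Q)$ and $\|S_j-f-Q\|_\infty\to0$, then $\partial f\subset\liminf L(S_j)$.*
2. *There is such a sequence, with $Y=\mathbb T^2$ and $N=5n+6$, for which the $L(S_j)$ are closed immersed exact Lagrangians and*
$$\lim L(S_j)=\partial f.$$
*If $f$ is Lipschitz, the convergence can be taken in the Hausdorff metric.*

Part 1 is a routine extension of (1). Part 2 is the main result.

**Theorem B (maximality).** *Let $\Delta$ assign a set $\Delta f\subset T^*M$ to each continuous function $f$ on each open subset $M$ of a Euclidean space. Consider the following conditions.*

- (B1) *$\Delta g\subset\operatorname{graph}(dg)$ for smooth $g$.*
- (B2) *$\Delta f\subset\limsup\Delta f_j$ whenever $f_j\to f$ uniformly.*
- (B3) *If $(x,p)\in\Delta f$, then $(x,0;p,0)\in\Delta(f\oplus\pm|\cdot|)$, for both signs and for the Euclidean norm on any $\mathbb R^l$.*

*The operator $\partial$ satisfies these conditions, and every $\Delta$ that satisfies them has $\Delta f\subset\partial f$ for all $f$.*

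*Moreover, let $M\subset \mathbb R^n$, and put $\kappa(s,v,u)=|s|-|v|+|u|$ on $\mathbb R\times\mathbb R^3\times\mathbb R^{n+3}$. Then $(x,p)\in\partial f$ if and only if $(x,0;p,0)\in\liminf\operatorname{graph}(dG_j)$ for every sequence of smooth functions $G_j$ converging uniformly to $f\oplus\kappa$.*

This is a counterpart of Ioffe's minimality theorem for $\partial_G$ [I].

**Theorem C (a larger subdifferential).** *There is a local, diffeomorphism-invariant operator $\hat\partial$ on continuous functions, whose values are closed subsets of the cotangent bundle, with the following properties.*

1. *$\partial f\subset\hat\partial f$, and $\hat\partial f\subset\partial_Cf$ for locally Lipschitz $f$.*
2. *$\hat\partial(\lambda f+g)=\lambda\hat\partial f+dg$ for $\lambda\ne0$ and smooth $g$. For continuous $f,g$, $\hat\partial(f\oplus g)\subset\hat\partial f\times\hat\partial g$.*
3. *$\hat\partial f\subset\liminf\hat\partial f_j$ whenever $f_j\to f$ uniformly.*
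4. *For locally Lipschitz $f,g$ and a $C^1$ map $\Phi$,*
$$\hat\partial(f+g)\subset\hat\partial f+\hat\partial g,\qquad \hat\partial(fg)\subset g\,\hat\partial f+f\,\hat\partial g,\qquad \hat\partial(f\circ\Phi)(x)\subset\hat\partial f(\Phi(x))\circ d\Phi(x).$$
5. *For each $n\ge5$ there is a Lipschitz function $f$ on $\mathbb R^n$ with $0\in\hat\partial f(0)\setminus\partial f(0)$.*

By 1 and 2, $\hat\partial$ satisfies the axioms of [V1, §3.3], with the changes of variables there understood to be invertible. Theorem C shows that (B3) cannot be dropped. It also shows that for $n\ge5$ the sets $L(S_j)$ in Theorem A cannot in general be replaced by graphs of differentials. Integer coefficients are needed as well: for every field $k$ we give a Lipschitz function with $\partial_kf\ne\partial f$.

I do not know whether the torus can be removed from Theorem A, or whether auxiliary variables are needed for $2\le n\le4$.

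## 2. Lenses

A *lens* is a triple $(U,\phi,\psi)$, where $U\subset M$ is open, $\phi\le\psi$ are smooth functions on $U$, and $\psi-\phi$ has compact support. Put $\phi_s=\phi+s(\psi-\phi)$. The *trace* of the lens is the compact set
$$\{(x,d\phi_s(x)):\ x\in\operatorname{supp}(\psi-\phi),\ 0\le s\le1\}.$$
For open $W\subset T^*M$, a *$W$-lens* is a lens with trace in $W$.

Write $U_\phi=U^f_\phi=\{x\in U:f(x)<\phi(x)\}$. A lens is *$k$-trivial* if $H_*(U_\psi,U_\phi;k)=0$. It is *$\pi$-trivial* if $U_\phi\subset U_\psi$ is a weak homotopy equivalence. The latter means that every map $(D^i,S^{i-1})\to(U_\psi,U_\phi)$, $i\ge0$, can be compressed into $U_\phi$ relative to the boundary.

For $\bullet\in\{k,\pi\}$, call $W$ *$\bullet$-regular* for $f$ if all $W$-lenses are $\bullet$-trivial. Part (c) of the next lemma is a version for epigraphs of the lens criterion of Guillermou and Viterbo [GV, §3].

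**Lemma 1.**

(a) *A union of $\bullet$-regular open sets is $\bullet$-regular.*

(b) *A lens is $\bullet$-trivial if its restriction to some open set $O$, with $\operatorname{supp}(\psi-\phi)\subset O\subset U$, is $\bullet$-trivial.*

(c) *$W$ is $k$-regular if and only if $W\cap\partial_kf=\emptyset$.*

*Proof.* (a) Take a lens with trace in the union. Choose smooth functions $\chi_1,\dots,\chi_l\ge0$ with small supports and with sum $1$ on $\operatorname{supp}(\psi-\phi)$. Pass from $\phi$ to $\psi$ by adding the functions $\chi_i(\psi-\phi)/m$ one at a time, running through the list $m$ times. Each intermediate function is within $O(1/m)$ of some $\phi_s$ in the $C^1$ norm.

Take the supports small and then $m$ large. By the Lebesgue number lemma, each step is a lens with trace in one member of the union. So each step is trivial, and hence so is their composite.

(b) We have $U_\psi=U_\phi\cup O_\psi$ and $U_\phi\cap O_\psi=O_\phi$. Apply excision, or the gluing theorem for weak equivalences over open covers [H, Cor. 4K.2].

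(c) Let $\mathcal F=k_{\operatorname{epi}f}$ and $\Omega_\phi=\{(x,t)\in U\times\mathbb R:t<\phi(x)\}$. Since $\Omega_\phi\cap\operatorname{epi}f\cong U_\phi\times[0,1)$ over $U_\phi$, we have $H^*(\Omega_\phi;\mathcal F)=H^*(U_\phi;k)$, compatibly with restrictions. A pair has zero homology if and only if it has zero cohomology; for $k=\mathbb Z$ this follows from universal coefficients and [H, Prop. 3F.12].

Suppose $W\cap\partial_kf=\emptyset$, and take a $W$-lens. The sheaf $\mathcal F$ is locally constant off the graph of $f$. Hence the outward conormals $(x,\phi_s(x);-d\phi_s(x),1)$ of $\Omega_{\phi_s}$ avoid $SS(\mathcal F)$ for $x\in\operatorname{supp}(\psi-\phi)$. The increasing family $\Omega_{\phi_s}$ changes only in a compact set over this support. The non-characteristic deformation lemma [KS, Prop. 2.7.2] shows that $H^*(\Omega_\psi;\mathcal F)\to H^*(\Omega_\phi;\mathcal F)$ is an isomorphism.

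Conversely, let $W$ be $k$-regular. Smooth test functions suffice to define $SS$ [KS, Prop. 5.1.1]. Take a test function vanishing at $(x_1,t_1)$, with differential $(\xi,\tau)$ there, where $\tau>0$ and $(x_1,-\xi/\tau)\in W$. Locally its negative set is some $\Omega_\phi$ with $\operatorname{graph}(d\phi)\subset W$.

By excision, the local cohomology to be tested is $\varinjlim_V H^*(V\cup\Omega_\phi,\Omega_\phi;\mathcal F)$, where $V$ runs over the neighbourhoods of $(x_1,t_1)$. The sets $\Omega_{\phi+\beta}$, for $C^1$-small bumps $\beta\ge0$ with $\beta(x_1)>0$, are cofinal among the sets $V\cup\Omega_\phi$. The corresponding groups vanish by regularity. ∎

Define $\partial_\pi f$ as the complement of the largest $\pi$-regular open set. By Lemma 1, each $\partial_\bullet$ is local and diffeomorphism-invariant, and
$$\partial_kf\subset\partial f\subset\partial_\pi f,\qquad \partial_\bullet(\lambda f+g)=\lambda\,\partial_\bullet f+dg\quad(\lambda>0,\ g\text{ smooth}). \tag{2}$$
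Universal coefficients also show that $\partial f$ is the closure of the union of the $\partial_kf$ over the prime fields.

**Lemma 2.** *If $f_j\to f$ uniformly, then $\partial_\bullet f\subset\liminf\partial_\bullet f_j$.*

*Proof.* Let $W$ be regular for infinitely many $f_j$, and take a $W$-lens. If $\|f_j-f\|_\infty<\varepsilon$, then
$$(U^f_{\psi-2\varepsilon},U^f_{\phi-2\varepsilon})\subset(U^{f_j}_{\psi-\varepsilon},U^{f_j}_{\phi-\varepsilon})\subset(U^f_\psi,U^f_\phi).$$
By compactness, any relative cycle or disc in the last pair lies in the first pair for small $\varepsilon$. It becomes trivial in the middle pair for suitable $j$. So $W$ is regular for $f$. ∎

**Lemma 3.** *Let $S$ be a generating function. If the trace of $(U,\phi,\psi)$ misses $L(S)$, then the inclusion $\{S<\phi\}\subset\{S<\psi\}$ of subsets of $U\times Y\times\mathbb R^N$ is a homotopy equivalence. Also, $\partial_\bullet g=\operatorname{graph}(dg)$ for smooth $g$ on any manifold.*

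*Proof.* Over $\operatorname{supp}(\psi-\phi)$, the gradient $\nabla(S-\phi_s)$ never vanishes, and its norm tends to infinity with $|w|$. So the time-dependent vector field
$$(\psi-\phi)\,\frac{\nabla(S-\phi_s)}{|\nabla(S-\phi_s)|^2},$$
extended by zero, is smooth, bounded and complete. The function $S-\phi_s$ is constant along its trajectories. Its flow is therefore a homotopy, within $\{S<\psi\}$, from the inclusion to a diffeomorphism onto $\{S<\psi\}$.

The same argument without auxiliary variables gives $\partial_\pi g\subset\operatorname{graph}(dg)$. The equality $\partial_kg=\operatorname{graph}(dg)$ is the standard formula for the microsupport of a half-space. ∎

**Lemma 4.** *For a lens and $i\ge0$, put $A_\phi=\big(U\times(\mathbb R^i\setminus0)\big)\cup(U_\phi\times\mathbb R^i)$. If $Q$ is nondegenerate of index $i$, then*
$$H_{*+i}(\{f\oplus Q<\psi\},\{f\oplus Q<\phi\})\cong H_{*+i}(A_\psi,A_\phi)\cong H_*(U_\psi,U_\phi).$$

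*Proof.* Excision replaces $(A_\psi,A_\phi)$ by $(U_\psi,U_\phi)\times(\mathbb R^i,\mathbb R^i\setminus0)$. This gives the second isomorphism.

For the first, write $Q=|u|^2-|v|^2$ and retract $u$ to $0$. The inclusion $\{f-|v|^2<\phi\}\subset A_\phi$ is an equality over $U_\phi$. On $\{v\neq0\}$ it is the homotopy equivalence
$$\{|v|^2>\max(f-\phi,0)\}\subset U\times(\mathbb R^i\setminus0).$$
By Mayer–Vietoris it is a homology isomorphism. The same holds for $\psi$. ∎

*Proof of Theorem A(1).* Suppose an open set $W$ misses $L(S_j)$ for infinitely many $j$, and take a $W$-lens. Lemma 3 and the compactness argument of Lemma 2 show that the pair $(\{f+Q<\psi\},\{f+Q<\phi\})$ in $U\times Y\times\mathbb R^N$ has zero homology. The corresponding pair without the factor $Y$ is a retract of it. By Lemma 4 the lens is $\mathbb Z$-trivial. Hence $W\cap\partial f=\emptyset$. ∎

We will also need to compress in families.

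**Lemma 5.** *Let $(P,P_0)$ be a finite CW pair, and let $A\subset A'$ be open subsets of $P\times\mathbb R^m$. Suppose that each inclusion of slices $A_z\subset A'_z$, $z\in P$, is a weak equivalence. Let $h_0:P\to\mathbb R^m$ be continuous, with $h_0(z)\in A'_z$ on $P$ and $h_0(z)\in A_z$ on $P_0$. Then there is a homotopy $h_t$ relative to $P_0$ with $h_t(z)\in A'_z$ and $h_1(z)\in A_z$ for all $z$.*

*Proof.* Let $\mathcal B$ be the Banach space of paths $c:[0,1]\to\mathbb R^m$ with $c(0)=0$. Let $E\subset P\times\mathcal B$ consist of the pairs $(z,c)$ such that $h_0(z)+c$ runs in $A'_z$ and ends in $A_z$.

The set $E$ is open. So $E\to P$ is a Serre microfibration: homotopies of discs lift for a short time, with $c$ kept fixed. Its fibres are homotopy fibres of the inclusions $A_z\subset A'_z$, so they are weakly contractible. A Serre microfibration with weakly contractible fibres is a Serre fibration (Weiss [W, Lemma 2.2]). Since the fibres are weakly contractible, the section $c=0$ over $P_0$ extends over $P$. This extension is the required homotopy. ∎

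## 3. Removing a neighbourhood of one covector

Put $w=(v,u)\in\mathbb R^3\times\mathbb R^{n+3}$ and $Q_0(w)=|u|^2-|v|^2$. In the next statement, the point is that the neighbourhoods do not depend on $\eta$.

**Proposition 6.** *Let $f$ be continuous on an $n$-manifold $M$, and let $(x_0,p_0)\notin\partial f$.*

(a) *Suppose $M$ is closed. There is a neighbourhood $W$ of $(x_0,p_0)$ such that, for every $\eta>0$, some $S$ of type $(S^1,Q_0)$ satisfies $\|S-f-Q_0\|_\infty<\eta$ and $L(S)\cap W=\emptyset$.*

(b) *Suppose $M$ is open in $\mathbb R^n$. There is a neighbourhood $W'$ of $(x_0,0;p_0,0)$ such that, for every $\eta>0$, some smooth $G$ satisfies $\|G-f\oplus\kappa\|_\infty<\eta$ and $\operatorname{graph}(dG)\cap W'=\emptyset$.*

It suffices to construct $S$ and $G$ for $x$ in a fixed ball about $x_0$. A cutoff in $x$ then patches them to the sum of a smooth approximation of $f$ with $Q_0$, or with a smoothing of $\kappa$.

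Work in a chart and subtract a linear function. We may assume that $(x_0,p_0)=(0,0)$, that $f$ is compactly supported on $\mathbb R^n$, and that
$$\partial f\cap(B_{4r}\times B_\delta)=\emptyset,$$
where $B_t$ is the open ball of radius $t$ about $0$. Fix $C>8/\delta$. Let $0<\varepsilon<\min(1,r/C)$, and put $\nu=\varepsilon/16$.

We first turn the homological hypothesis into a descent map.

**Lemma 7.** *There is a smooth compactly supported map $a=(a_1,a_2):\mathbb R^n\times\mathbb R^3\to\mathbb R^n\times\mathbb R^3$ such that $|a_1|\le C\varepsilon$, $|a_2|\le\nu$, $a(x,v)=0$ for $|v|\ge\nu$, and*
$$x\in\bar B_{2r},\quad v+a_2(x,v)=0\quad\Longrightarrow\quad f(x+a_1(x,v))<f(x)-3\varepsilon. \tag{3}$$

*Proof.* Choose a smooth bump $\beta\ge0$ supported in $B_1$, with $\beta(0)=1$ and $|d\beta|\le2$. For $x\in\bar B_{3r}$, consider the lens on $x+B_{C\varepsilon}$ given by
$$\phi^x=f(x)-3\varepsilon,\qquad \psi^x(x')=\phi^x+4\varepsilon\,\beta\Big(\frac{x'-x}{C\varepsilon}\Big).$$
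Its trace lies in $B_{4r}\times B_\delta$, so it is $\mathbb Z$-trivial. By Lemma 4 with $i=3$, the inclusion $A_{\phi^x}\subset A_{\psi^x}$ is a homology isomorphism.

Both sets are open and contain the dense, simply connected set $(x+B_{C\varepsilon})\times(\mathbb R^3\setminus0)$. The complement of this set has codimension $3$, so any loop can be pushed into it. Hence both sets are simply connected. By Whitehead's theorem the inclusion is a weak equivalence.

Apply Lemma 5 with $P=\bar B_{3r}\times D^3$, with $P_0=\bar B_{3r}\times S^2$, with these two sets as the slices over $(x,v)$, and with $h_0$ the inclusion. The hypotheses on $h_0$ hold because $f(x)<\psi^x(x)$, and because $v\ne0$ on $P_0$. The map $a=h_1-h_0$ vanishes for $|v|=1$, has $|a_1|\le C\varepsilon$, and satisfies (3).

Extend $a$ by zero for $|v|\ge1$, and multiply it by a cutoff in $x$ that equals $1$ on $\bar B_{2r}$ and is supported in $B_{3r}$. By compactness, (3) persists under uniformly small perturbations of $a$, so we may mollify $a$. Finally, replace $a$ by $(a_1(x,v/t),\,t\,a_2(x,v/t))$ for small $t>0$. This preserves (3) and gives the remaining bounds. ∎

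*Proof of Proposition 6.* We construct a loop of functions, all close to $f$, which strictly decreases in the loop parameter wherever the other derivatives are small.

**Step 1: from the descent map to a flow.** Let $\omega$ be the modulus of continuity of $f$. Choose a mollification $g$ of $f$ so close to $f$ that $\|g-f\|_\infty<\varepsilon$ and (3) holds for $g$. Then $\omega$ is also a modulus of continuity for $g$.

Write $z=(x,v)\in\mathbb R^{n+3}$. Choose $\lambda>0$ with $\lambda|a|\le\nu$. Choose a cutoff $0\le\chi(w)\le1$ that equals $1$ for $|w|\le3\nu$ and vanishes for $|w|\ge4\nu$. Define a vector field by
$$Z(z,u)=\chi(w)\,\big(a(z+u/\lambda),\ -\lambda\,a(z+u/\lambda)\big).$$
It has compact support, and its components satisfy $|Z_x|\le C\varepsilon$ and $|Z_w|\le2\nu$. Its flow $J_t$ satisfies
$$J_t(z,0)=(z+ta(z),\,-t\lambda a(z))\qquad(0\le t\le1).$$
Indeed, $z+u/\lambda$ is constant along this curve, and if $a(z)\ne0$ the curve stays in $\{|w|\le3\nu\}$.

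Consequently there is $\mu\in(0,\varepsilon)$ such that, whenever $(x',v',u')=J_1(x,v,u)$,
$$x\in\bar B_{2r},\quad |u|\le\mu,\quad |v'|\le\mu\quad\Longrightarrow\quad g(x')<g(x)-3\varepsilon. \tag{4}$$
Otherwise there would be counterexamples with $u,v'\to0$. They form a bounded sequence, and a limit point contradicts (3) for $g$.

**Step 2: the loop.** Choose a smooth nondecreasing function $\sigma$ that equals $0$ on $[0,\mu/2]$ and equals $\omega(C\varepsilon)+3\varepsilon$ on $[\mu,\infty)$. Put
$$R_+=g(x)+\sigma(|u|),\qquad R_-=g(x)-\sigma(|v|).$$
We claim that
$$R_+\circ J_{-1}\ge R_-+3\varepsilon\qquad\text{over }B_r. \tag{5}$$
Let $(x',v',u')=J_1(x,v,u)$ with $x'\in B_r$. Then $|x-x'|\le C\varepsilon$, so $x\in B_{2r}$. We must show that
$$g(x)-g(x')+\sigma(|u|)+\sigma(|v'|)\ge3\varepsilon.$$
If $|u|\le\mu$ and $|v'|\le\mu$, this follows from (4). Otherwise one of the $\sigma$ terms equals $\omega(C\varepsilon)+3\varepsilon$, while $g(x)-g(x')\ge-\omega(C\varepsilon)$. This proves (5).

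Take a smooth $\tau:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$, with $0\le\tau'\le2$. Define
$$R=-\varepsilon\theta+\begin{cases}(1-\tau(\theta))R_-+\tau(\theta)R_+,&0\le\theta\le1,\\ R_+\circ J_{-\tau(\theta-1)},&1\le\theta\le2,\\ (1-\tau(\theta-2))\,R_+\circ J_{-1}+\tau(\theta-2)(R_-+3\varepsilon),&2\le\theta\le3.\end{cases}$$
Near $\theta=0$ this equals $R_--\varepsilon\theta$, and near $\theta=3$ it equals $R_--\varepsilon(\theta-3)$. So $R$ is smooth for $\theta\in\mathbb R/3\mathbb Z$. It has bounded differential, and $\|R-f\|_\infty=O(\varepsilon+\omega(C\varepsilon))$.

**Step 3: estimates.** Put $S=R+q$, where $q(w)=\rho(|u|)-\rho(|v|)$. In case (a) take $\rho(t)=t^2$. In case (b) take $\rho(t)=\sqrt{t^2+\mu^2}$. In both cases $|dq|\le2$ on the support of $Z$.

Call a point *exceptional* if $\theta\in[0,1]$ and $\max(|u|,|v|)>\mu/2$. For $\theta\in[0,1]$ we have
$$S=g(x)-\varepsilon\theta+(\rho+\tau(\theta)\sigma)(|u|)-(\rho+(1-\tau(\theta))\sigma)(|v|).$$
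Since $\sigma'\ge0$, at exceptional points we have $d_wS\ne0$ in case (a), and $|d_wS|\ge1/\sqrt5$ in case (b).

We claim that at every other point over $B_r$,
$$\varepsilon^{-1}|\partial_\theta S|+2C|d_xS|+|d_wS|\ge\tfrac12. \tag{6}$$
For $\theta\in[0,1]$ both $\sigma$ terms vanish, so $\partial_\theta S=-\varepsilon$. For $\theta\in[2,3]$, inequality (5) gives $\partial_\theta S\le-\varepsilon$. For $\theta\in[1,2]$,
$$\partial_\theta S=-\varepsilon-\tau'(\theta-1)\big(dS(Z)-dq(Z)\big)\le-\varepsilon+2C\varepsilon|d_xS|+4\nu|d_wS|+8\nu.$$
Since $\nu=\varepsilon/16$, this proves (6).

Set $c=1/(4C+4)$, which does not depend on $\varepsilon$. In case (a), inequality (6) shows that $L(S)$ misses $B_r\times B_c$.

In case (b), the function $S(x,t/\varepsilon,w)$ of $(x,t,w)$, $t\in\mathbb R$, has gradient of norm at least $c$ over $B_r$. Add to it $\sqrt{(ct/2)^2+\mu^2}$, whose derivative has absolute value at most $c/2$. Then substitute $t=2s/c$, which does not decrease the norm of the gradient. The result is
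$$G=S\big(x,2s/(c\varepsilon),w\big)+\sqrt{s^2+\mu^2},$$
and it satisfies $|dG|\ge c/2$ over $B_r$.

As $\varepsilon\to0$, we have $S\to f+Q_0$ in case (a) and $G\to f\oplus\kappa$ in case (b), uniformly. ∎

## 4. Removing all neighbourhoods at once

Embed $X$ in $\mathbb R^d$ with $d=2n$, and identify $T^*X$ with $TX\subset\mathbb R^{2d}$. Let $\widehat T=T^*X\cup\{\infty\}$. This is a closed subset of the sphere $\mathbb R^{2d}\cup\{\infty\}$, which we give the chordal metric.

Call an open set $W\subset\widehat T$ *avoidable* if there are generating functions $S$ of type $(S^1,Q_0)$ with $L(S)\cap W=\emptyset$ and with $\|S-f-Q_0\|_\infty$ arbitrarily small. Put
$$Q(w,\xi,\zeta)=Q_0(w)-\zeta\cdot\xi,\qquad \xi,\zeta\in\mathbb R^d.$$
This is a nondegenerate form in $5n+6$ variables.

**Proposition 8.** *Let $K\subset\widehat T$ be a compact set covered by avoidable sets. Then there are generating functions $S$ of type $(\mathbb T^2,Q)$ with $L(S)\cap K=\emptyset$ and with $\|S-f-Q\|_\infty$ arbitrarily small.*

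*Proof.* Let $W_1,\dots,W_l$ be avoidable sets covering $K$. A second circle variable will run through approximations adapted to each $W_i$ in turn.

Choose smooth functions $\chi_i\ge0$ on the sphere, constant near $\infty$, with $\sum\chi_i\ge2$ on $K$ and $\operatorname{supp}\chi_i\cap\widehat T\subset W_i$. By compactness there is $\delta>0$ with the following properties.

- (i) $\sum\chi_i\ge1$ at all points within distance $\delta$ of $K$.
- (ii) Every point of $\widehat T$ within distance $\delta$ of $\operatorname{supp}\chi_i$ lies in $W_i$.

Choose open arcs $I_1,\dots,I_l\subset S^1$ with disjoint closures. Choose a smooth partition of unity $(\alpha_i)$ on $S^1$ with $\alpha_i=1$ on $I_i$. Choose smooth functions $h_i:S^1\to\mathbb R$ with $h_i'=1$ outside $I_i$. Put
$$A(x,\zeta,s)=\sum_i\chi_i(x,\zeta)h_i(s).$$
Fix $C_1$ bounding $|A|$, $|dA|$ and $\sum|\alpha_i'|$.

Let $b>0$ be small, and let $0<\eta<b/C_1$. Choose $S_i$ of type $(S^1,Q_0)$ with $L(S_i)\cap W_i=\emptyset$ and $\|S_i-f-Q_0\|_\infty<\eta$. Put
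$$G(y,s,\theta,w)=\sum_i\alpha_i(s)S_i(y,\theta,w).$$
Since $\sum\alpha_i'=0$, we have $|\partial_sG|\le C_1\eta<b$.

Let $\mathsf r$ be the nearest-point retraction onto $X$ from a tubular neighbourhood. Choose a smooth compactly supported map $\vartheta:\mathbb R^d\to\mathbb R^d$ with $\vartheta(\xi)=\xi$ for $|\xi|\le2C_1b$, and with $|\vartheta|\le3C_1b$. Define
$$S(x,s,\theta,w,\xi,\zeta)=G\big(\mathsf r(x+\vartheta(\xi)),s,\theta,w\big)-\zeta\cdot\xi+bA(x,\zeta,s).$$
This is a generating function of type $(\mathbb T^2,Q)$. By uniform continuity of $f$, we have $\|S-f-Q\|_\infty\to0$ as $b\to0$.

Consider a point where all the auxiliary derivatives of $S$ vanish, and let $(x,p)\in L(S)$ be its image. The equation $d_\zeta S=0$ gives $\xi=b\nabla_\zeta A$. So $|\xi|\le C_1b$, and $\vartheta$ is the identity near $\xi$.

Put $y=\mathsf r(x+\xi)$ and $p'=\nabla_yG\in T_yX$. Let $\Pi_x=D\mathsf r(x)$ be the orthogonal projection onto $T_xX$. The equation $d_\xi S=0$ and the definition of $p$ give
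$$\zeta=D\mathsf r(x+\xi)^Tp',\qquad p=\Pi_x(\zeta+b\nabla_xA).$$
Since $\Pi_yp'=p'$, the three points $(x,p)$, $(x,\zeta)$ and $(y,p')$ are within Euclidean distance $C_2b(1+|p'|)$ of one another. The constant $C_2$ depends only on $X$ and $C_1$, and not on the $S_i$. Their chordal distances are therefore $O(b)$, and so are less than $\delta$ for small $b$.

Suppose now that $(x,p)\in K$. There are two cases.

*Case 1: $s\in I_i$ for some $i$ with $\chi_i(x,\zeta)\ne0$.* Then $G=S_i$ at this value of $s$. The equations $d_\theta S=0$ and $d_wS=0$ give $(y,p')\in L(S_i)$. But $(y,p')\in W_i$ by (ii), which is a contradiction.

*Case 2: there is no such $i$.* Then $\partial_sA=\sum\chi_i(x,\zeta)\ge1$ by (i). Hence $\partial_sS=\partial_sG+b\,\partial_sA>0$, which is again a contradiction. ∎

*Proof of Theorem A(2).* By Proposition 6(a), every point of $T^*X\setminus\partial f$ has an avoidable neighbourhood. Exhaust this open set by compact sets $K_j\subset\operatorname{int}K_{j+1}$. Proposition 8 gives $S_j$ with $\|S_j-f-Q\|_\infty<1/j$ and $L(S_j)\cap K_j=\emptyset$. Both conditions persist under small compactly supported perturbations. By transversality we may therefore assume that $L(S_j)$ is a closed immersed exact Lagrangian. Thus $\limsup L(S_j)\subset\partial f$, and part 1 gives $\lim L(S_j)=\partial f$.

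If $f$ is Lipschitz, it has smooth approximations $g$ with uniformly bounded differentials. The functions $g+Q_0$ show that $\infty$ has an avoidable neighbourhood. We may then take
$$K_j=\{z\in T^*X:\operatorname{dist}(z,\partial f)\ge1/j\}\cup\{\infty\},$$
with the Euclidean distance. Since $\partial f$ is compact, this choice and part 1 give Hausdorff convergence. ∎

## 5. Proof of Theorem B

The operator $\partial$ satisfies (B1) and (B2) by Lemmas 3 and 2.

For (B3), let $F(x,w)=f(x)\pm|w|$, and suppose $(x_0,0;p_0,0)\notin\partial F$. By (2) we may assume $p_0=0$. There are a neighbourhood $O$ of $x_0$ and $\delta\in(0,1)$ such that all covectors of $\partial F$ over $O\times\{0\}$ have norm at least $\delta$. Over $\{w\ne0\}$, the function $F$ is a uniform limit of smooth functions $g_j(x)\pm|w|$. By Lemma 2, all covectors of $\partial F$ there have norm at least $1$.

Take a lens with $U\subset O$ and with trace in $\{|p|<\delta/2\}$. Let $0\le\chi\le1$ be a compactly supported cutoff that equals $1$ on the unit ball. For large $\lambda$, the lens
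$$\big(U\times\mathbb R^l,\ \phi,\ \phi+\chi(w/\lambda)(\psi-\phi)\big)$$
has trace of norm less than $\delta$. It is therefore $\mathbb Z$-trivial for $F$.

For $x\in\operatorname{supp}(\psi-\phi)$ and $|w|\ge\lambda$, the value $F(x,w)$ lies outside $[\phi(x),\psi(x)]$. So the two sublevel sets of this lens are $\{F<\phi\}$ and $\{F<\psi\}$. A radial homeomorphism turns $\pm|w|$ into $\pm|w|^2$, and Lemma 4 shows that the original lens is $\mathbb Z$-trivial for $f$. Hence $(x_0,0)\notin\partial f$. This proves (B3).

If $(x,p)\in\partial f$, three applications of (B3) and Lemma 2 give $(x,0;p,0)\in\liminf\operatorname{graph}(dG_j)$ for all smooth $G_j\to f\oplus\kappa$. If $(x,p)\notin\partial f$, Proposition 6(b) gives such a sequence with $(x,0;p,0)\notin\limsup\operatorname{graph}(dG_j)$. This proves the last assertion of the theorem.

Finally, let $\Delta$ satisfy (B1)–(B3), and let $(x,p)\notin\partial f$. Applying (B1) and (B2) to the sequence just obtained gives $(x,0;p,0)\notin\Delta(f\oplus\kappa)$. By (B3), $(x,p)\notin\Delta f$. ∎

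## 6. Proof of Theorem C

Define
$$\hat\partial f=\partial_\pi f\ \cup\ \big(-\partial_\pi(-f)\big),$$
where the outer minus sign acts on covectors. Then $\hat\partial(-f)=-\hat\partial f$. Locality, invariance, the inclusion $\partial f\subset\hat\partial f$ and the first formula in 2 follow from Lemma 1 and (2). Property 3 follows from Lemma 2.

Mollifications $f_j$ of a Lipschitz function satisfy $\limsup\operatorname{graph}(df_j)\subset\partial_Cf$. So Lemmas 2 and 3 give $\hat\partial f\subset\partial_Cf$.

It is enough to prove the product, chain and sum rules for $\partial_\pi$, since they then pass to $\hat\partial$. By locality we work in Euclidean spaces.

**Products.** Let $W$ be $\pi$-regular for $f$, and let $g$ be defined on $M'$. Take a $(W\times T^*M')$-lens for $f\oplus g$. For each $y\in M'$, the functions $\phi(\cdot,y)-g(y)$ and $\psi(\cdot,y)-g(y)$ form a $W$-lens on the corresponding slice of $U$. So $U_\phi\subset U_\psi$ is a weak equivalence on each slice.

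Given a map $(h_0,y):(D^i,S^{i-1})\to(U_\psi,U_\phi)$, apply Lemma 5 to $h_0$, using the slices at $y(z)$ for $z\in D^i$. This compresses the disc into $U_\phi$. Hence $W\times T^*M'$ is $\pi$-regular for $f\oplus g$. By symmetry,
$$\partial_\pi(f\oplus g)\subset\partial_\pi f\times\partial_\pi g.$$

**Restriction.** Let $F(x,y)$ be locally Lipschitz, and let $f(x)=F(x,0)$. We claim that every $p\in\partial_\pi f(x_0)$ extends to some $(p,p')\in\partial_\pi F(x_0,0)$.

Suppose $p$ does not extend. The set $\partial_\pi F$ is closed and locally bounded. So there are a neighbourhood $W$ of $(x_0,p)$ and a small ball $D$ about $0$ such that $W\times T^*D$ is $\pi$-regular for $F$. By (2), it is also $\pi$-regular for $F_\lambda=F+\lambda|y|^2$.

Take a $W$-lens. By Lemma 1(b) we may shrink $U$ so that $\phi$ and $\psi$ are bounded, and $F$ is bounded and Lipschitz on $U\times D$. Fix $\varepsilon>0$. For large $\lambda$ we have $F_\lambda\ge f-\varepsilon$ on $U\times D$, and $F_\lambda>\psi$ outside $U\times\frac12D$.

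Let $0\le\chi\le1$ be compactly supported in $D$ and equal to $1$ on $\frac12D$. The lens $(U\times D,\ \phi-\varepsilon,\ \phi-\varepsilon+\chi(y)(\psi-\phi))$ is $\pi$-trivial for $F_\lambda$. That is,
$$\{F_\lambda<\phi-\varepsilon\}\subset\{F_\lambda<\psi-\varepsilon\}$$
is a weak equivalence. The maps $x\mapsto(x,0)$ and $(x,y)\mapsto x$ factor the inclusion $(U_{\psi-\varepsilon},U_{\phi-\varepsilon})\subset(U_\psi,U_\phi)$ through this pair. Every relative disc in $(U_\psi,U_\phi)$ lies in the smaller pair for some $\varepsilon$, and so it compresses. Thus $W$ is $\pi$-regular for $f$, which proves the claim.

**Calculus.** For smooth $\Phi$, the function $f(\Phi(x)+y)$ is $0\oplus f$ composed with the diffeomorphism $(x,y)\mapsto(x,\Phi(x)+y)$. The product rule and restriction to $y=0$ give the chain rule. For $C^1$ maps, approximate $\Phi$ in $C^1$ and apply Lemma 2, using that $\partial_\pi f$ is closed and locally bounded.

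The sum rule is the chain rule for $f\oplus g$ and the diagonal map. Applied to $f+(-f)=0$, it shows that $\hat\partial f(x)$ is nonempty for locally Lipschitz $f$.

For the Leibniz rule at $x_0$, write
$$fg=g(x_0)f+f(x_0)g+(f-f(x_0))(g-g(x_0))-f(x_0)g(x_0).$$
The third term has Clarke subdifferential $\{0\}$ at $x_0$. The sum rule and homogeneity of $\hat\partial$ give the result. This completes properties 1–4.

For property 5 we use cones.

**Lemma 9.** *Let $h:S^{n-1}\to\mathbb R$ be smooth, with $0$ a regular value. Let $A=\{h<0\}$, and let $f$ be the Lipschitz function $f(x)=|x|\,h(x/|x|)$.*

(a) *If $A$ has the $k$-homology of a point, then $0\notin\partial_kf(0)$.*

(b) *Otherwise $0\in\partial_kf(0)$. If $A$ is not weakly contractible, then $0\in\partial_\pi f(0)$.*

*Proof.* (a) Away from the origin, $f$ is smooth and $|df|^2=h^2+|dh|^2\ge c^2$ for some $c>0$. We show that $SS(k_{\operatorname{epi}f})$ misses the open cone $\{|\xi|<c\tau/2\}$. Only the tests at $(x,t)=(0,0)$ need checking. There the negative set of the test function is locally $\Omega_\phi$, with $\phi(0)=0$ and $|d\phi|<c/2$ on a ball $B_r$.

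For $0<t<r$, the function $e\mapsto\phi(te)/t$ on the sphere has both values and differential of norm less than $c/2$. So $0$ is a regular value of $h-s\,\phi(t\,\cdot)/t$ for all $s\in[0,1]$. By Ehresmann's theorem,
$$B_r\cap\{f<\phi\}\cong(0,r)\times A.$$
Thus $H^*(B_r;k)\to H^*(B_r\cap\{f<\phi\};k)$ is an isomorphism. Take $V=B_r\times(-Cr,Cr)$, with $C>\max(c,\|h\|_\infty)$. The map just considered is the restriction
$$H^*(V;k_{\operatorname{epi}f})\to H^*(V\cap\Omega_\phi;k_{\operatorname{epi}f}).$$
Letting $r\to0$ shows that the local cohomology vanishes.

(b) Let $\beta\ge0$ be a radial, radially nonincreasing bump in $B_r$, with $\beta(0)>0$. For the lens $(B_r,0,\beta)$, the lower set is $(0,r)\times A$. The upper set $B_r\cap\{f<\beta\}$ is star-shaped about $0$, and hence contractible. The trace can be placed in any neighbourhood of $(0,0)$. So no such neighbourhood is regular in the relevant sense. ∎

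Zeeman [Z] proved that the $m$-twist spin of a knot in $S^3$ is a fibred knot in $S^4$, whose fibre is the punctured $m$-fold cyclic branched cover. For the trefoil, the cases $m=5$ and $m=2$ give smooth embeddings in $S^4$ of the punctured Poincaré homology sphere and of the punctured lens space $L(3,1)$.

Let $n\ge5$, and choose $h$ so that $\{h\le0\}$ is a smooth regular neighbourhood of the punctured Poincaré sphere in $S^{n-1}\supset S^4$. Then $A$ is $\mathbb Z$-acyclic and has nontrivial fundamental group. Lemma 9 gives $0\in\hat\partial f(0)\setminus\partial f(0)$. This proves property 5, and with it Theorem C. ∎

Finally, let $k$ be a field. Use a neighbourhood of $\mathbb{RP}^2\subset S^4$ if $\operatorname{char}k\ne2$, and of the punctured $L(3,1)$ if $\operatorname{char}k=2$. Then $A$ is $k$-acyclic but not $\mathbb Z$-acyclic, so $0\in\partial f(0)\setminus\partial_kf(0)$. Hence no field can replace $\mathbb Z$ in Theorems A and B.
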